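# Bloch Oscillations of Cold Atoms in a Cavity: Optimal Readout and Measurement without Heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkatesh and O'Dell [Phys. Rev. A **88**, 013848 (2013)] found numerically that quantum backaction limits the continuous measurement of Bloch oscillations in a cavity in two ways. It lowers the signal-to-noise ratio, sharply so at quasiparticle resonances, and it heats the atoms at a steady rate. Within the same linearized theory, we show that neither limit is fundamental. We derive an exact expression for the largest signal-to-noise ratio attainable by any measurement on the light. It retains all bands and holds for every coupling, pump waveform, detection efficiency and integration time. The quasiparticle propagator cancels from it. For a cavity held on resonance with ideal detection, backaction drops out exactly and the optimum increases monotonically with the coupling. If the cavity also emits only into a band narrower than the lattice gap, the heating rate vanishes to all orders in the force, while the information about the Bloch frequency grows as the cube of the integration time.

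## I. Introduction

An atom in a lattice of period $d$ converts a constant force $F$ into a frequency,

$$\omega_B=Fd/\hbar . \tag{1}$$

These Bloch oscillations (BOs) were seen with cold atoms in 1996 [1] and have since been used for precision gravimetry [2]. When the lattice is the field of an optical cavity, the escaping light records the oscillations of a single atomic sample. This was proposed in [3,4] and demonstrated in [5]. Later work has examined transport [6] and photon-mediated amplification [7] of BOs in cavities.

The accuracy of the method is tied to measurement backaction. Venkatesh *et al.* [3] estimated that, at fixed collective coupling, photon number fluctuations limit a run with $N$ atoms to a time proportional to $N$. This gives a frequency uncertainty proportional to $N^{-2}$.

Venkatesh and O'Dell [8], hereafter VO, gave what remains, to our knowledge, the most complete treatment of the noise. They integrated the linearized Heisenberg-Langevin equations and obtained the signal-to-noise ratio (SNR) of photon counting over ten Bloch periods. Backaction always reduced the SNR, and deep dips appeared once the collective coupling $\beta$ exceeded about 7. The atoms also kept heating, even on the cooling side of the cavity resonance. The coherence time was out of reach of the computation.

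Here we optimize over all measurements on the light analytically, and then choose the drive and the output coupler so as to remove both effects. Several of our ingredients come from other settings. Cancelling backaction with a time-dependent homodyne phase is the variational measurement of Vyatchanin and Zubova [9]. Quantum limits for stationary linear detectors are known [10,11], and general tools now exist for monitored Gaussian systems [12,13]. Filtering the vacuum at a transition frequency while passing the readout is the idea behind Purcell filters [14]. Our contribution is the explicit optimum for this nonstationary problem with infinitely many bands, and its consequences for resonances, coherence time and sensitivity.

Sections II and III set up the model and its meanfield. Section IV solves for the fluctuations, and Section V obtains the heating. Section VI derives the optimal SNR, which Section VII evaluates. Section VIII discusses the limits of the results. Three appendices contain the adiabatic estimates, the homodyne receiver and the photon counting benchmark.

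## II. Hamiltonian and Equations of Motion

We use the model and recoil units of VO. In the frame where the force appears as a drifting quasimomentum $q(t)$,

$$\hat H=-\Delta_c\hat a^\dagger\hat a+i(\eta\hat a^\dagger-\eta^*\hat a)+\int dx\,\hat\Psi^\dagger\left[(p+q)^2+U_0\hat a^\dagger\hat a\,b\right]\hat\Psi . \tag{2}$$

Here $b=\cos^2x$, $p=-i\partial_x$, $\dot q=f$ and $\omega_B=\pi f$. The atoms start in the ground band at a single quasimomentum, so wave functions have period $\pi$. We take $U_0>0$ and allow the pump $\eta$ and detuning $\Delta_c$ to depend on time.

Cavity decay adds $-\kappa\hat a+\sqrt{2\kappa}\,\hat\xi$ to $d\hat a/dt$, with $\langle\hat\xi(t)\hat\xi^\dagger(t')\rangle=\delta(t-t')$. The output field is $\hat a_{\rm out}=\sqrt{2\kappa}\,\hat a-\hat\xi$. The collective coupling is $\beta=NU_0/\kappa$.

## III. Meanfield Dynamics

Put $\hat a=\alpha+\delta\hat a$ and $\hat\Psi=\sqrt N\varphi+\delta\hat\Psi$. The meanfields obey

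$$\dot\alpha=(i\Delta-\kappa)\alpha+\eta,\qquad i\dot\varphi=h\varphi,\qquad h=(p+q)^2+s\,b . \tag{3}$$

The lattice depth is $s=U_0|\alpha|^2$, and the effective detuning is $\Delta=\Delta_c-NU_0\langle b\rangle$, where $\langle b\rangle=\langle\varphi|b|\varphi\rangle$.

These equations can be read backwards. We may prescribe $\alpha(t)$ and $\Delta(t)$, solve a *linear* Schrödinger equation for $\varphi$, and read off the required $\eta(t)$ and $\Delta_c(t)$. In particular, the **resonant drive**

$$\Delta_c(t)=NU_0\langle b\rangle(t),\qquad \eta=\kappa\alpha \tag{4}$$

gives $\Delta=0$ and a constant depth at any $\beta$. It amounts to tuning the cavity so as to cancel the predicted atomic shift. The prediction uses a reference value of $\omega_B$, and the measurement determines the small deviation $\delta\omega$ from that value.

Some of our results hold at any force. Others concern the **adiabatic limit**, by which we mean

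$$f\to0,\qquad fT\to\infty,\qquad T\le f^{-P}, \tag{5}$$

where $T$ is the integration time and $P$ is any fixed power. In this limit the force is switched on smoothly during the first Bloch period. The quantities $\alpha\ne0$ and $\Delta$ are smooth periodic functions of $q$, up to smooth corrections of order $f$. We write $\simeq$ and $\gtrsim$ for relations whose relative error vanishes in this limit. An overbar denotes an average over a Bloch period.

Let $|n\rangle$ be the instantaneous eigenstates of $h$, with excitation energies $\omega_n$ and matrix elements $b_{n0}=\langle n|b|0\rangle$. Let $\omega_g>0$ be the minimum of $\omega_1$ over the cycle. We define

$$b'=\frac1\pi\frac{\partial b_{00}}{\partial q}\bigg|_s,\qquad \chi_0=\frac{\partial b_{00}}{\partial s}\bigg|_q=-2\sum_{n>0}\frac{|b_{n0}|^2}{\omega_n}. \tag{6}$$

Nothing is assumed about the gaps *between* excited bands, where VO found strong Landau-Zener transitions.

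## IV. Quantum Dynamics: Theory

With $\delta\hat\Psi$ orthogonal to $\varphi$, the linearized equations of VO are

$$\frac{d}{dt}\delta\hat a=(i\Delta-\kappa)\delta\hat a-iU_0\alpha\,\delta\hat B+\sqrt{2\kappa}\,\hat\xi, \tag{7a}$$

$$i\partial_t\delta\hat\Psi=h\,\delta\hat\Psi+\sqrt N\,(b-\langle b\rangle)\varphi\;\delta\hat s . \tag{7b}$$

Atoms and light interact only through the product $\delta\hat s\,\delta\hat B$ of

$$\delta\hat s=U_0\alpha^*\delta\hat a+{\rm h.c.},\qquad \delta\hat B=\sqrt N\int dx\,\varphi^*b\,\delta\hat\Psi+{\rm h.c.}$$

As in VO, all fluctuations start in the vacuum.

Let $U(t)$ be the propagator of $h(t)$ and define $v(t)=U^\dagger(t)(b-\langle b\rangle)\varphi(t)$. Because $0\le b\le1$, we have $\|v\|\le1/2$. Equation (7b) integrates to

$$\delta\hat\Psi(t)=U(t)\Big[\delta\hat\Psi(0)-i\sqrt N\int_0^t v(t')\,\delta\hat s(t')\,dt'\Big]. \tag{8}$$

We treat kernels as operators on real functions on $[0,T]$, with scalar product $(\cdot\,,\cdot)$ and transpose $\mathsf T$. Then

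$$\delta\hat B=\delta\hat B_0+Nm\,\delta\omega+N\chi\,\delta\hat s . \tag{9}$$

The free term $\delta\hat B_0$ has symmetrized correlation $NC$, and

$$C(t,t')={\rm Re}\langle v(t)|v(t')\rangle,\qquad \chi(t,t')=2\theta(t-t')\,{\rm Im}\langle v(t)|v(t')\rangle . \tag{10}$$

In Eq. (9) we have added the signal. Its waveform $m(t)$ is $\partial\langle b\rangle(t)/\partial\omega_B$ at a fixed depth history. The response of the depth to the signal is contained in $\delta\hat s$.

For the light, let $\hat X(\ell)$ be the quadrature of the initial field, inside and outside the cavity, with mode vector $\ell$. It is normalized so that $\langle\hat X(\ell)\hat X(\ell')\rangle=\langle\ell,\ell'\rangle$. When $\delta\hat B=0$, the depth fluctuation is one such quadrature, $\delta\hat s_0(t)=\hat X(e_t)$. We write $K(t,t')=\langle e_t,e_{t'}\rangle$. For Eq. (7a) and $t\ge t'$,

$$K(t,t')=U_0^2\alpha^*(t)\alpha(t')\exp\int_{t'}^t(i\Delta-\kappa)\,dt'' . \tag{11}$$

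In the interaction picture of the uncoupled optics, $\hat X(\ell)$ changes at the rate $i[\hat X(e_t),\hat X(\ell)]\delta\hat B$. Every quadrature of the light at time $T$ therefore has the form

$$\hat Z_\ell=\hat X(\ell)+(j_\ell,\delta\hat B),\qquad j_\ell(t)=2\,{\rm Im}\langle\ell,e_t\rangle . \tag{12}$$

Applying the same rule up to time $t$ with $\ell=e_t$ gives

$$\delta\hat s=\delta\hat s_0+\Pi\,\delta\hat B,\qquad \Pi(t,t')=2\theta(t-t')\,{\rm Im}K(t,t'). \tag{13}$$

The kernel $\Pi$ is the optical spring, and $S={\rm Re}\,K$ is the shot noise of the lattice depth. The quasiparticles of VO are the modes of the closed-loop propagator $(1-N\chi\Pi)^{-1}$. Equations (12) and (13) hold for any passive linear output coupler, once the appropriate $K$ is used.

## V. Quantum Dynamics: Results

For the resonant drive $K$ is real, so $\Pi=0$ and $\delta\hat s=\delta\hat s_0$. The loop between atoms and light is open, and no instability arises at any $\beta$. The depth fluctuations are exactly those of a coherent state, which for the drive of VO was only a weak coupling approximation.

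Let $\tilde S(\omega)$ be the spectrum of $S$. Equation (8) gives the exact number of excited atoms,

$$\delta N(T)=N\,{\rm tr}(SC)=N\int\frac{d\omega}{2\pi}\,\tilde S(\omega)\Big\|\int_0^Te^{i\omega t}v(t)\,dt\Big\|^2 . \tag{14}$$

With an ordinary mirror,

$$\tilde S(\omega)=\frac{\gamma_0\kappa^2}{\kappa^2+\omega^2},\qquad \gamma_0=\frac{2U_0s}{\kappa}=\frac{2\beta s}{N}. \tag{15}$$

Since $\tilde S\le\gamma_0$, Plancherel's identity yields

$$\delta N(T)\le N\gamma_0\int_0^T\|v\|^2dt\le\tfrac12\beta sT \tag{16}$$

at any force. The coherence time, defined as the inverse of the fractional depletion rate, is thus at least $2N/(\beta s)$. For the VO parameters $N=5\times10^4$, $s=3$ and $\omega_B=1/4$, this is about $1300/\beta$ Bloch periods.

In the adiabatic limit, Appendix A gives

$$\frac{\delta N}{T}\simeq2\beta s\;\overline{\sum_{n>0}|b_{n0}|^2\frac{\kappa^2}{\kappa^2+\omega_n^2}} . \tag{17}$$

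This has the golden rule form that VO used for weak coupling and short times. Here it holds for all $\beta$, whatever transitions the excited atoms subsequently make.

The heating is caused by noise at frequencies above $\omega_g$, whereas the signal lies near $\omega_B$. A narrow cavity, such as that of [5], therefore extends the coherence time by at least a factor $1+\omega_g^2/\kappa^2$ over a broad one with the same $\beta$ and $s$.

The two frequency ranges can be separated completely. Replace the output mirror by a semi-infinite chain of resonators tuned to the pump, with the atomic cavity as first site and with neighbours coupled at rate $\kappa$. The normal modes have frequencies $2\kappa\cos k$ and amplitudes $\sqrt{2/\pi}\sin k$ in the atomic cavity, for $0<k<\pi$. Hence $K$ is again real, and

$$\tilde S(\omega)=\gamma_0\sqrt{1-\omega^2/4\kappa^2}\quad\text{for }|\omega|\le2\kappa, \tag{18}$$

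with $\tilde S=0$ outside this band.

If $2\kappa<\omega_g$, the time integral in Eq. (14) consists only of endpoint terms, to all orders in $f$. By Eq. (A4) its norm is at most $(\omega_g-2\kappa)^{-1}+O(f)$. Since $\int\tilde S\,d\omega/2\pi=U_0s$,

$$\boxed{\;\delta N(T)\le\frac{\beta\kappa s}{(\omega_g-2\kappa)^2}+O(f)\;} \tag{19}$$

throughout the range (5). **The bound is independent of both $T$ and $N$.** For $s=3$, where $\omega_g\approx1.5$, the choice $\kappa=\omega_g/4$ makes the leading term about $2\beta$ atoms. Section VII shows that the filter costs no signal.

## VI. Signal-to-Noise Ratio: Theory

We return to an arbitrary drive and define

$$\mathcal F=\sup_\ell\frac{\big(\partial\langle\hat Z_\ell\rangle/\partial\,\delta\omega\big)^2}{{\rm Var}\,\hat Z_\ell}. \tag{20}$$

The best SNR for detecting a frequency shift is then $\mathcal F\,\delta\omega^2$. For a weak sinusoid in white noise, the ratio in Eq. (20) is $T^2/3$ times the SNR defined by VO.

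In the linearized theory, $\delta\omega$ displaces a Gaussian state without altering its covariance. For such a family, the quantum Fisher information equals the maximum of Eq. (20) over quadratures [15]. Thus $\mathcal F^{-1/2}$ is the least uncertainty allowed by *any* measurement on the light. Light still stored at time $T$ is counted as collected, since it can be released after removing the atoms.

A detection efficiency $\varepsilon$ adds independent noise of variance $(\varepsilon^{-1}-1)\|\ell\|^2$ to $\hat Z_\ell$. Observing only the transmission of a symmetric cavity, as VO do, corresponds to $\varepsilon=1/2$.

The key step is to label each measurement by a weight $u(t)$ applied to the *undressed* atomic signal. Given $u$, put

$$w=N\chi^{\mathsf T}u,\qquad e[w]=\int_0^Tw(t)\,e_t\,dt .$$

Take the scalar product of Eq. (9) with $u$ and insert Eq. (13). This gives

$$(u-\Pi^{\mathsf T}w,\delta\hat B)=N(u,m)\,\delta\omega+(u,\delta\hat B_0)+\hat X(e[w]). \tag{21}$$

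The equation $j_\ell=u-N\Pi^{\mathsf T}\chi^{\mathsf T}u$ is a Volterra equation of the second kind with a bounded kernel. Every $\ell$ therefore determines exactly one $u$, and Eqs. (12) and (21) combine into

$$\hat Z_\ell=N(u,m)\,\delta\omega+(u,\delta\hat B_0)+\hat X(\ell+e[w]). \tag{22}$$

The atomic and optical terms are independent, and $\|e[w]\|^2=(w,Sw)$. Adding the detection noise and completing the square with $y=\ell+\varepsilon e[w]$, we find

$${\rm Var}\,\hat Z_\ell=N(u,Cu)+(1-\varepsilon)(w,Sw)+\varepsilon^{-1}\|y\|^2 . \tag{23}$$

It remains to minimize $\|y\|$ at fixed $u$. The definitions of $j$ and $\Pi$ give $j_{e[w]}=(\Pi^{\mathsf T}-\Pi)w$. The only constraint on $y$ is therefore

$$j_y=r\equiv u-\left[\varepsilon\Pi+(1-\varepsilon)\Pi^{\mathsf T}\right]w . \tag{24}$$

For every real function $\rho$, the Cauchy-Schwarz inequality gives

$$(\rho,r)=2\,{\rm Im}\langle y,e[\rho]\rangle\le2\|y\|\,(\rho,S\rho)^{1/2}.$$

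Hence $4\|y\|^2\ge(r,S^{-1}r)$, where $(r,S^{-1}r)$ stands for $\sup_\rho(\rho,r)^2/(\rho,S\rho)$. Equality holds for $y=-ie[\rho]$ when $r=2S\rho$. Whenever the supremum is finite, it holds for a limit of such vectors, by the Riesz representation theorem.

We arrive at our main result:

$$\boxed{\;\mathcal F=\sup_u\frac{N^2(u,m)^2}{N(u,Cu)+(1-\varepsilon)(w,Sw)+\dfrac{1}{4\varepsilon}(r,S^{-1}r)}\;} \tag{25}$$

The terms in the denominator are atomic projection noise, backaction from undetected light, and imprecision. No approximation beyond linearization has been made. Any trial weight gives an achievable sensitivity, and Appendix B gives the homodyne receiver explicitly.

**The propagator $(1-N\chi\Pi)^{-1}$ does not appear in Eq. (25).** Once the meanfield trajectory is given, only the kernels of a single atom and of the uncoupled cavity are needed. These remain bounded at all times, with $|C|\le1/4$ and $|\chi|\le1/2$. Any resonant or exponential amplification by the quasiparticles acts on signal and noise together, and the optimal receiver undoes it. This applies in particular to the constant pump of VO, whose linearized photocurrent is one of the quadratures in Eq. (20).

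## VII. Signal-to-Noise Ratio: Results

Consider first the resonant drive with $\varepsilon=1$ and either output coupler. Then $r=u$, and $\chi$ disappears from Eq. (25). **The optimum is exactly what it would be if the light noise did not act on the atoms.**

Now vary $\beta$ through $U_0$, at fixed $N$, $\kappa$ and $s$. We have $S=(\beta/N)S_1$, where $S_1$, like $C$ and $m$, is independent of $\beta$. Maximizing the quotient in Eq. (25) gives

$$\mathcal F=N\int_0^\infty\frac{4\beta}{1+4\beta\lambda}\,d\mu(\lambda), \tag{26}$$

where $\mu$ is the spectral measure of the positive operator $S_1^{1/2}CS_1^{1/2}$ in the vector $S_1^{1/2}m$. Thus $\mathcal F$ is increasing and concave in $\beta$, for every force and integration time. It has no dips.

By Eq. (14), every eigenvalue satisfies $\beta\lambda\le\delta N$. We therefore also have the exact bounds

$$\frac{4N^2(m,Sm)}{1+4\,\delta N}\le\mathcal F\le4N^2(m,Sm). \tag{27}$$

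In the adiabatic limit the upper bound is reached (Appendix A), and

$$\boxed{\;\mathcal F\simeq\tfrac83\,\beta sN\;\overline{b'^2}\;T^3\;} \tag{28}$$

for both spectra (15) and (18).

The quantities $\mathcal F/N$ and $\delta N$ depend on $N$ only through $\beta$, so the errors in Eqs. (19) and (28) are uniform in $N$. With an ordinary mirror, Eq. (17) restricts $T$ to order $N$, and Eq. (28) then reproduces the $N^{-2}$ uncertainty estimated in [3]. With the filter, this restriction is absent. The uncertainty keeps falling as $T^{-3/2}$ for times as long as any power of $1/f$, while the number of excited atoms stays bounded.

We next compare readouts for an ordinary mirror at general detuning. This covers the drive of VO below bistability, provided the pump is trimmed by $O(f)$ so that $\alpha$ follows its instantaneous steady state. Define

$$D=\frac{\Delta}{\kappa},\qquad \gamma=\frac{\gamma_0}{1+D^2},\qquad \zeta=N\gamma|\chi_0| .$$

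We assume $1+\zeta D\neq0$, which excludes the turning points of optical bistability. Appendix B shows that

$$\mathcal F\gtrsim\tfrac13N^2T^3\;\overline{\gamma\,b'^2\,W},\qquad W=\frac{4\varepsilon}{(1+\zeta D)^2+4\varepsilon(1-\varepsilon)\zeta^2}. \tag{29}$$

Photon counting gives an expression of the same form in the quasistatic approximation, which omits the resonant dips (Appendix C).

| Readout | $W$ |
|---|---|
| Counting in transmission, backaction ignored | $2/[(1+\zeta D)^2(1+D^{-2})]$ |
| Counting in transmission | $2/[(1+\zeta D)^2+\zeta^2+D^{-2}]$ |
| Homodyne in transmission | $2/[(1+\zeta D)^2+\zeta^2]$ |
| Homodyne on all the light | $4/(1+\zeta D)^2$ |

The second denominator exceeds the first by $-2\zeta/D$. Away from resonances, backaction therefore lowers the counting SNR precisely on the cooling side, $D<0$, which is where VO worked.

The last row exceeds even the backaction-free benchmark of VO, by the factor $2(1+D^{-2})$. The factor 2 here comes from collecting both outputs.

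Finally, $(1+D^2)[(1+\zeta D)^2+\zeta^2]\ge1$ by the Cauchy-Schwarz inequality. At equal $\beta$ and $s$, the information rate of the ideal resonant scheme therefore exceeds that of counting by at least a factor $4+2/D^2$, at every detuning.

## VIII. Discussion and Conclusions

We have obtained the optimal SNR for cavity-monitored BOs at arbitrary coupling and integration time. The two limitations found by VO depend on the choice of drive, detector and output coupler. Resonant driving with ideal homodyne detection removes backaction from the SNR and makes it monotonic in $\beta$. A band-limited coupler then removes the heating without reducing the signal.

These conclusions have a definite scope.

* All of them concern the linearized theory. This requires $\delta N\ll N$ and, so that atomic fluctuations do not detune the cavity, $\beta^2(\delta N+1)\ll N$. We have not bounded the nonlinear corrections at long times. Processes involving several sideband photons should eventually cause some heating even with the filter.
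* Equations (14), (16) and (25)-(27) hold at any force, whereas Eqs. (17), (19), (28) and (29) are adiabatic. We have not evaluated Eq. (25) on the particular constant-pump trajectories where VO found dips. Fast meanfield oscillations could still affect its value there.
* The estimation is local in $\omega_B$, with all other parameters known. For $\varepsilon<1$, some backaction remains, as Eq. (29) shows.
* Equation (19) assumes a lossless filter and a single quasimomentum. Internal loss restores a Lorentzian tail, and a spread in quasimomentum permits excitations within the ground band. A filter narrower than the lattice gap would be demanding to build.

Spontaneous emission lies outside the model, as it does in VO, and together with Zener tunnelling it will end a real measurement. Reference [3] estimates that cavity noise shortens the spontaneous emission lifetime by a factor $1+\mathcal C$, where $\mathcal C$ is the single-atom cooperativity. On that estimate, removing the cavity heating is worth up to a factor $(1+\mathcal C)^{3/2}$ in the precision of a single run.

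## Appendix A: Adiabatic estimates

Call a function *slow* if its $j$th time derivative is $O(f^j)$ for every $j\ge0$. We write $O(f^\infty)$ for an error that can be made smaller than any power of $f$.

We use the adiabatic theorem to all orders [16] in the following form. Suppose that $h$ has a nondegenerate ground state with a uniform gap, and depends smoothly on parameters whose $j$th derivatives ($j\ge1$) are $O(f^j)$ and vanish at $t=0$. Then for each $k$ there are a slow unit vector $\phi=|0\rangle+O(f)$ and a slow real function $E=E_0+O(f)$ such that

$$i\dot\phi-(h-E)\phi=O(f^k),\qquad \phi(0)=|0\rangle .$$

The hypotheses hold uniformly here, because the first Mathieu gap is open for $s>0$ and $h$ is periodic in $q$ up to a unitary transformation.

Let $\vartheta=\int_0^tE\,dt'$. Since $T\le f^{-P}$ and $k$ is arbitrary, $\varphi=e^{-i\vartheta}\phi+O(f^\infty)$. The same estimate holds after applying $p+q$. Indeed, $\|(p+q)\psi\|^2\le\|\psi\|\,\|(p+q)^2\psi\|$, and momentum moments grow at most polynomially in a smooth periodic potential.

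Let $g$ be a slow vector orthogonal to $\phi$, and let $|\omega|$ stay a fixed distance below $\omega_g$. Let $R$ be the inverse of $h-E+\omega$ compressed to the complement of $\phi$, extended by $R\phi=0$. It is slow, and $\|R\|\le(\omega_g-|\omega|)^{-1}+O(f)$. Define

$$\psi=\sum_{j=0}^k\psi_j,\qquad \psi_0=-Rg,\qquad \psi_{j+1}=iR\dot\psi_j .$$

Consider the residual $i\dot\psi-(h-E+\omega)\psi-g$. Its component orthogonal to $\phi$ telescopes to that of $i\dot\psi_k$, which is $O(f^{k+1})$. Its component along $\phi$ is $\langle i\dot\phi-(h-E)\phi|\psi\rangle=O(f^k)$. Consequently

$$\int_{t_1}^{t_2}e^{i\omega t-i\vartheta}U^\dagger g\,dt=i\Big[e^{i\omega t-i\vartheta}U^\dagger\psi\Big]_{t_1}^{t_2}+O(f^\infty), \tag{A1}$$

with $\psi=-Rg+O(f)$. Note that $\psi$ vanishes wherever $g$ and its derivatives do.

*Projection noise and response.* Take $\omega=0$ and $g=u\,(b-\langle\phi|b|\phi\rangle)\phi$, where $u$ is slow and vanishes near $0$ and $T$. Then

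$$(u,Cu)=\Big\|\int_0^Tuv\,dt\Big\|^2=O(f^\infty), \tag{A2}$$

$$(\chi^{\mathsf T}u)(t)=2\,{\rm Im}\Big\langle\int_t^Tuv\,dt'\,\Big|\,v(t)\Big\rangle=\chi_0u+O(f). \tag{A3}$$

*Heating with the filter.* Take the same $g$ with $u=1$. Each of the two endpoint terms has norm at most $\|R\|/2+O(f)$, so

$$\Big\|\int_0^Te^{i\omega t}v\,dt\Big\|\le\frac1{\omega_g-|\omega|}+O(f). \tag{A4}$$

*Signal.* We have $\partial h/\partial\omega_B=2(q/\omega_B)(p+q)$, with $q/\omega_B=t/\pi+O(1/f)$. Apply Eq. (A1) with $\omega=0$, taking for $g$ the part of $T^{-1}(\partial h/\partial\omega_B)\phi$ orthogonal to $\phi$. The lower endpoint vanishes, and $-Rg$ is, to leading order, the static first-order change of the ground state. Hence

$$m(t)=t\,b'+O(fT+1/f). \tag{A5}$$

The error is small compared with $T$ in the limit (5).

*Heating with a mirror.* Freezing $h$ over an interval $\tau\ge0$ gives

$$\langle v(t)|v(t-\tau)\rangle=\sum_{n>0}|b_{n0}|^2e^{-i\omega_n\tau}+O\big(f(1+\tau)^3\big).$$

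Integrating against $S=U_0s\,e^{-\kappa|\tau|}$ in $\delta N=N\,{\rm tr}(SC)$ yields Eq. (17).

*Sensitivity on resonance.* Equation (27) and $\tilde S\le\gamma_0$ give $\mathcal F\le4N^2\gamma_0(m,m)$. By Eq. (A5), this is asymptotically the right side of Eq. (28).

For the lower bound, let $c(t)$ be a slow cutoff that vanishes near both ends and equals 1 except within a Bloch period of them. Put $\rho=c\,tb'/T$ and $u=S\rho$. Both spectra are bounded and are smooth near $\omega=0$. Taylor's theorem and Plancherel's identity then give

$$u=\gamma_0\Big[\rho+\sum_{j=2}^{k-1}c_j\rho^{(j)}\Big]$$

with constants $c_j$, up to a remainder of $L^2$ norm $O(f^k\sqrt T)$. Equation (A2) therefore applies to $u$. Also $(u,S^{-1}u)=(\rho,S\rho)\simeq\gamma_0(\rho,\rho)$. Inserting these in Eq. (25) gives $\mathcal F\gtrsim4N^2\gamma_0\int_0^Tt^2b'^2dt$, which proves Eq. (28).

## Appendix B: The homodyne receiver

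For an ordinary mirror, a mode can be represented by a complex function $\ell(t)$. Define $z_\pm=(\dot\ell-i\Delta\ell\pm\kappa\ell)/\sqrt{2\kappa}$. Equation (7a) and the output relation give

$$\frac{d}{dt}(\ell^*\delta\hat a)=z_-^*\,\delta\hat a_{\rm out}+z_+^*\,\hat\xi-iU_0\alpha\ell^*\delta\hat B .$$

Integrating and adding the Hermitian conjugate reproduces Eq. (12), with

$$\hat Z_\ell=\ell^*(T)\,\delta\hat a(T)-\int_0^Tz_-^*\,\delta\hat a_{\rm out}\,dt+{\rm h.c.}, \tag{B1}$$

$$j_\ell=2U_0\,{\rm Im}(\ell^*\alpha),\qquad \|\ell\|^2=|\ell(0)|^2+\int_0^T|z_+|^2dt . \tag{B2}$$

Equation (B1) is a homodyne measurement with local oscillator phase $\arg(-z_-)$ and weight $|z_-|$, continued through the final ring-down.

By Eq. (B2), the explicit choice $y=-i\alpha r/(2s)$ satisfies the constraint (24). The corresponding receiver is $\ell=y-\varepsilon e[w]$.

Now let $u$ be slow and vanish near the ends. By Eq. (A3), $w=w_0+O(f)$ with $w_0=-\zeta u/\gamma$. The retarded part of $Kw$ is $U_0^2\alpha^*L$, where $\dot L=(i\Delta-\kappa)L+\alpha w$ and $L(0)=0$. This damped equation gives

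$$L=\frac{\alpha w_0}{\kappa-i\Delta}+O(f),\qquad \dot L=O(f).$$

The advanced part is treated in the same way. Hence $Sw=\gamma w_0+O(f)$, and both $\Pi w$ and $\Pi^{\mathsf T}w$ equal $\gamma Dw_0+O(f)$.

It follows that $r=(1+\zeta D)u+O(f)$ and $\dot r=O(f)$. Equation (B2) then gives $\|y\|^2=\int r^2/(4\gamma)\,dt+O(fT)$. With Eq. (A2), the variance (23) becomes

$${\rm Var}\,\hat Z_\ell=\int_0^T\frac{u^2}{\gamma W}\,dt+O(fT).$$

Choosing $u=c\,(t/T)\,b'\gamma W$ and using Eq. (A5) proves Eq. (29).

## Appendix C: Photon counting

This appendix supplies only the benchmark in Section VII. It uses the quasistatic approximation, in which $\chi$ and $\Pi$ are replaced by $\chi_0$ and $\gamma D$. Equations (9) and (13), without projection noise, then give

$$\delta\hat s=G\,(\delta\hat s_0+\gamma DNm\,\delta\omega),\qquad G=(1+\zeta D)^{-1}.$$

Let $\hat\xi_1$ and $\hat\xi_2$ be the vacuum inputs at the two mirrors, and take $\alpha$ real. The current transmitted by mirror 2 fluctuates by

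$$\delta\hat I=\kappa\,\delta\hat s/U_0-\sqrt\kappa\,\alpha(\hat\xi_2+\hat\xi_2^\dagger).$$

Its noise part is

$$\sqrt\kappa\,\alpha\left[\frac{G}{1-iD}\,\hat\xi_1+\Big(\frac{G}{1-iD}-1\Big)\hat\xi_2+{\rm h.c.}\right],$$

which has spectral density $\kappa\alpha^2[1+2G(G-1)/(1+D^2)]$. Dividing the squared signal slope $(\kappa G\gamma DNm/U_0)^2$ by this density gives $N^2m^2\gamma W$, with

$$W=\frac{2G^2D^2}{1+D^2+2G(G-1)}=\frac{2}{(1+\zeta D)^2+\zeta^2+D^{-2}} .$$

Using the shot noise density $\kappa\alpha^2$ instead gives the first row of the table.

## References

1. M. Ben Dahan *et al.*, Phys. Rev. Lett. **76**, 4508 (1996).
2. G. Ferrari *et al.*, Phys. Rev. Lett. **97**, 060402 (2006); N. Poli *et al.*, Phys. Rev. Lett. **106**, 038501 (2011).
3. B. P. Venkatesh, M. Trupke, E. A. Hinds, and D. H. J. O'Dell, Phys. Rev. A **80**, 063834 (2009).
4. B. M. Peden *et al.*, Phys. Rev. A **80**, 043803 (2009).
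5. H. Keßler, J. Klinder, B. P. Venkatesh, Ch. Georges, and A. Hemmerich, arXiv:1606.08386 (2016).
6. J. Goldwin, B. P. Venkatesh, and D. H. J. O'Dell, Phys. Rev. Lett. **113**, 073003 (2014).
7. H. Zhang, A. Chu, C. Luo, J. K. Thompson, and A. M. Rey, arXiv:2301.08296 (2023).
8. B. P. Venkatesh and D. H. J. O'Dell, Phys. Rev. A **88**, 013848 (2013); arXiv:1212.3594.
9. S. P. Vyatchanin and E. A. Zubova, Phys. Lett. A **201**, 269 (1995).
10. M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett. **106**, 090401 (2011).
11. H. Miao, R. X. Adhikari, Y. Ma, B. Pang, and Y. Chen, Phys. Rev. Lett. **119**, 050801 (2017).
12. K. Yokomizo, A. A. Clerk, and Y. Ashida, arXiv:2601.13554 (2026).
13. F. Albarelli and M. G. Genoni, arXiv:2602.23304 (2026).
14. M. D. Reed *et al.*, Appl. Phys. Lett. **96**, 203110 (2010); E. Jeffrey *et al.*, Phys. Rev. Lett. **112**, 190504 (2014).
15. A. Monras, arXiv:1303.3682 (2013).
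16. G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
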